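# Twenty questions with a liar: a short proof by balanced bets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dagan, Filmus, Kane and Moran determined, up to lower-order terms, the expected number of questions needed to identify $x\sim\mu$ when up to $k$ answers may be lies. We give a short, self-contained proof of a sharper theorem. With $\ell_x=\log(1/\mu(x))$, the optimum is
$$\mathbb E\big[\ell_x+k\log(1+\ell_x/k)\big]\pm O(k).$$
The upper bound comes from a deterministic strategy that asks only comparisons, and its analysis takes half a page.

## 1. Introduction

### The game

Let $\mu$ be a distribution with support $[n]=\{1,\dots,n\}$, where $n\ge2$, and let $k\ge1$ be an integer. Bob holds a secret $x\sim\mu$. Alice knows $\mu$ and adaptively asks Yes/No questions about $x$. Bob may lie at most $k$ times. A *comparison* is a question of the form "$x\le c$?".

A deterministic strategy for Alice is *valid* if it stops and outputs $x$ in every play with at most $k$ lies. A valid randomized strategy is a distribution over valid deterministic ones. The *cost* of a strategy is its expected number of questions against the worst Bob. Let $c_k(\mu)$ be the least cost of a valid strategy.

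Logarithms are to base 2. We write $\ell_x=\log(1/\mu(x))>0$, so the entropy of $\mu$ is $H(\mu)=\mathbb E\,\ell_x$.

### Previous results

Without lies, $H(\mu)$ questions are necessary on average [9], and $H(\mu)+2$ comparisons suffice [6]. With $k$ lies and no prior, Rivest, Meyer, Kleitman, Winklmann and Spencer [8], building on Berlekamp [1], showed that the worst-case optimum is $\log n+k\log\log n+O(k\log(2k))$ and that comparisons achieve it.

For general $\mu$, the best result known to me is the theorem of Dagan, Filmus, Kane and Moran [3, Theorems 3.1 and 3.5]. Put $\bar\ell_x=\log(C+1/\mu(x))$ for a fixed constant $C>4$. They prove
$$c_k(\mu)\ \ge\ H(\mu)+k\,\mathbb E\log\ell_x-(k\log k+k+1),\tag{1}$$
and they give a valid randomized comparison strategy of cost at most
$$H(\mu)+k\,\mathbb E\log\bar\ell_x+O\big(k\,\mathbb E\log\log\bar\ell_x+k\log k\big).\tag{2}$$

Nearly all the difficulty lies in (2), of which I know no other proof. Their strategy walks down a randomly shifted search tree, backtracks after suspicious runs of answers, and runs a verification routine at the leaves. The analysis classifies the backtracks, bounds the depth of the walk and estimates the probability of false alarms. It takes more than a dozen lemmas and claims.

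### What is new

Define
$$\Phi_k(\mu)=H(\mu)+k\,\mathbb E\log(1+\ell_x/k).$$

**Theorem 1.** *There is a valid deterministic comparison strategy that, in every play with secret $x$ and $j\le k$ lies, asks at most*
$$\ell_x+j\log(1+\ell_x/k)+3j+3k+2$$
*questions. In particular, its cost is at most $\Phi_k(\mu)+6k+2$.*

**Theorem 2.** *Every valid strategy, even a randomized one asking arbitrary Yes/No questions, has cost at least $\Phi_k(\mu)-1$.*

Theorem 2 implies (1), because $\log(1+\ell_x/k)\ge\log\ell_x-\log k$.

Theorem 1 implies (2). Indeed, $1+\ell_x/k\le2\bar\ell_x$, so the cost is at most
$$H(\mu)+k\,\mathbb E\log\bar\ell_x+7k+2.$$
The term $7k+2$ is within the error term of (2), since $\log\log\bar\ell_x\ge\log\log\log C>0$.

The main contribution is the proof of Theorem 1, which needs no search tree, backtracking or randomness. The result is also stronger: the gap between the upper and lower bounds drops to $O(k)$, and the upper bound holds in every play. The proof of Theorem 2 is the entropy argument of [3] with a different padding length, which shortens it and sharpens the bound.

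Sections 2 and 3 contain the whole proof. The only outside facts they use are Kraft's inequality and Shannon's bound for prefix-free codes. Section 4 recovers the secondary results of [3] on running time, wrong priors and sorting.

### The idea and its sources

Keeping multiplicative weights and asking about their median goes back to Horstein [7], and conservation of weight underlies [1] and [8]. On a discrete set, the obstacle is that there may be no comparison that splits the weight evenly. For random noise, Burnashev and Zigangirov [2] choose at random between the two comparisons next to the median; see also [4]. For adversarial lies, Dereniowski, Tiegel, Uznański and Wolleb-Graf [5] analyze the median rule for queries that also admit the answer "equal". They note that two-way queries are harder because of this obstacle.

Here every candidate bets a fraction of its weight on the answer that would be true if it were the secret. The median candidate bets only what is needed to balance the two sides exactly. This is a deterministic counterpart of the random choice in [2].

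The secret may then gain nothing while it is the median. But in such rounds Alice asks one of just two questions, and each of them is settled by $k+1$ truthful answers. So the obstacle costs at most $2k+2$ questions in the entire game. Letting each candidate use its own betting fraction then gives the right bound for all secrets at once.

## 2. Proof of Theorem 1

### The strategy

Give each $y\in[n]$ the *stake*
$$\beta_y=\frac{\ell_y}{\ell_y+k}\in(0,1).$$
Alice keeps an interval $S$ of candidates, initially $[n]$, and a weight $w_y>0$ for each $y\in S$, initially $\mu(y)$. While $|S|\ge2$, she plays the following round.

1. **Balance.** Choose a *pivot* $m\in S$ and *bets* $b_y$, for $y\in S$, such that
$$b_y=\beta_y\ \text{ for }y<m,\qquad |b_m|\le\beta_m,\qquad b_y=-\beta_y\ \text{ for }y>m,$$
and $\sum_{y\in S}w_yb_y=0$.

2. **Ask** "is $b_x>0$?". That is, ask "$x\le m$?" if $b_m>0$, and "$x\le m-1$?" otherwise. Multiply each $w_y$ by $1+b_y$ if the answer is Yes, and by $1-b_y$ if it is No.

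3. **Prune.** If this comparison has now received this answer $k+1$ times in total, delete from $S$ the candidates that the answer excludes.

When one candidate remains, she outputs it.

Step 1 is always possible. Start with every $b_y=-\beta_y$, and raise the bets continuously to $+\beta_y$, one at a time from left to right. The sum $\sum w_yb_y$ moves from negative to positive. Stop when it is zero, and let $m$ be the candidate whose bet is being raised.

An answer given $k+1$ times is true, so the secret is never deleted. It remains to bound the number of rounds.

### The analysis

Call a round *truthful* if Bob does not lie in it.

**Lemma 3.** *Let $x$ be the secret.*

- *(a) At all times, $w_x\le1$.*
- *(b) A truthful round multiplies $w_x$ by $1+|b_x|$, and a lie multiplies it by $1-|b_x|$.*
- *(c) At most $2k+2$ truthful rounds have pivot $x$.*

*Proof.* (a) The weights stay positive, and their sum starts at 1. Step 2 preserves the sum because $\sum w_yb_y=0$. Step 3 can only decrease it.

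(b) The true answer is Yes exactly when $b_x>0$.

(c) In every round some bet is nonzero, because $|S|\ge2$ and only the pivot can bet zero. Since $\sum w_yb_y=0$, there are bets of both signs. So Alice only asks comparisons that have candidates on both sides.

Once a comparison has been answered truthfully $k+1$ times, Step 3 deletes one of its sides, and it is never asked again. When $x$ is the pivot, the comparison has threshold $x$ or $x-1$. This allows at most $2(k+1)$ truthful rounds. ∎

Write $\ell=\ell_x$, $\beta=\beta_x$ and
$$\lambda=\log\frac1{1-\beta}=\log(1+\ell/k).$$
Suppose that so far there have been $j$ lies and $g$ truthful rounds whose pivot was not $x$. By (b), each of these $g$ rounds multiplied $w_x$ by $1+\beta$. Each lie multiplied it by at least $1-\beta$, and the remaining rounds did not decrease it. So (a) gives
$$2^{-\ell}\,(1+\beta)^g\,(1-\beta)^j\le1 .$$

Take logarithms and use $\log(1+\beta)\ge\beta$, which holds on $[0,1]$ by concavity:
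$$g\ \le\ \frac{\ell+j\lambda}{\beta}\ =\ \Big(1+\frac k\ell\Big)(\ell+j\lambda)\ \le\ \ell+j\lambda+k+2j .$$
The last step uses $\lambda\le2\ell/k$. By (c), the total number of rounds so far is at most
$$g+j+2k+2\ \le\ \ell+j\lambda+3j+3k+2 .$$
This holds at every moment, so the game ends within the stated number of questions. Using $j\le k$ and averaging over $x\sim\mu$ gives the bound on the cost. ∎

## 3. Proof of Theorem 2

We use two standard facts about binary prefix-free codes.

- **Kraft's inequality:** the codeword lengths $d_i$ satisfy $\sum_i2^{-d_i}\le1$.
- **Shannon's bound:** if distinct values of a random variable receive distinct codewords, the expected codeword length is at least the entropy of the variable.

**Bob's strategy.** Let $a_x=\max(k,\lceil\ell_x\rceil)$. Given $x$, Bob picks $L$ uniformly among the subsets of $[a_x]$ of size at most $k$, and lies exactly in the rounds that belong to $L$. The number of choices for $L$ is
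$$\sum_{i=0}^k\binom{a_x}{i}\ \ge\ \sum_{i=0}^k\binom ki\Big(\frac{a_x}k\Big)^i\ =\ \Big(1+\frac{a_x}k\Big)^k\ \ge\ \Big(1+\frac{\ell_x}k\Big)^k .$$
The first inequality holds because $(a_x-r)/(k-r)\ge a_x/k$ for $0\le r<k$. Hence the pair $(x,L)$ has entropy at least $\Phi_k(\mu)$. Bob's strategy does not depend on Alice's, so we may assume that hers is deterministic.

**Padding.** Modify Alice's strategy so that, before giving an output $y$, she asks dummy questions until she has asked at least $a_y$ questions in all. The possible answer strings form a prefix-free set. The answer string determines $x$, by validity. It then determines $L$, because all the rounds in $[a_x]$ were played. By Shannon's bound, the padded strategy asks at least $\Phi_k(\mu)$ questions on average.

**The padding costs at most 1.** Let $d_x$ be the length of a shortest play of the original strategy with secret $x$ and at most $k$ lies. Kraft's inequality gives $\sum_x2^{-d_x}\le1$. Also $d_x>k$, since $k$ answers cannot rule out any secret. So the number of dummy questions on secret $x$ is at most
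$$\max(0,\lceil\ell_x\rceil-d_x)\ \le\ 2^{\lceil\ell_x\rceil-d_x-1}\ \le\ \frac{2^{-d_x}}{\mu(x)},$$
where we used $r\le2^{r-1}$ for integers $r$. The average over $x\sim\mu$ is at most $\sum_x2^{-d_x}\le1$. ∎

**Remark.** The term $6k+2$ in the cost bound of Theorem 1 has the right order. For the uniform distribution on two points, $\Phi_k(\mu)<3$. Yet Bob forces $2k+1$ questions by lying on the first $k$ questions that separate the two points.

## 4. The secondary results of [3]

The refinement of (2) in terms of the actual number of lies [3, Theorem 3.6] is already contained in Theorem 1. We now treat the other three results.

### Running time

The strategy of Section 2 takes $O(n)$ arithmetic operations per question. The randomized algorithms of [3] take $O(\log n)$ time per question after $O(n)$ preprocessing, and [3] asks for a deterministic algorithm with similar running time. A change of stakes provides one. Its bound is slightly weaker than Theorem 1. We count operations on real numbers, including logarithms, at unit cost.

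**Theorem 4.** *There is a valid deterministic comparison strategy that uses $O(n)$ preprocessing and $O(\log n)$ operations per question, and that in every play with secret $x$ and $j\le k$ lies asks at most*
$$\ell_x+j(\log v+2\log\log v)+O(k)$$
*questions, where $v=2+\ell_x/k$.*

Since $v\le2\bar\ell_x$, this also implies (2).

*Proof.* In round $t\ge1$, give every candidate the same stake $1-\delta_t$, where
$$\delta_t=\frac1{u_t\log^2u_t},\qquad u_t=2+\frac tk .$$
The $\delta_t$ are decreasing, lie in $(0,1)$, and satisfy
$$\sum_{t\ge1}\delta_t\le k\int_2^\infty\frac{du}{u\log^2u}=k\ln2<k .$$
The existence of the bets, the survival of the secret and Lemma 3 used only that the stakes lie in $(0,1)$, so they still hold.

Consider the first $T$ rounds, define $g$ and $j$ as before, and put $u=u_T$. A truthful round $t$ whose pivot is not $x$ raises $\log w_x$ by $\log(2-\delta_t)\ge1-\delta_t$. A lie lowers it by at most $\log(1/\delta_T)$. Lemma 3(a) gives $g\le\ell_x+k+j\log(1/\delta_T)$, and Lemma 3(c) then gives
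$$T\le\ell_x+j(\log u+2\log\log u)+j+3k+2.\tag{3}$$
Dividing by $k$ yields $u\le v+3\log u+6$. Since $3\log u\le u/2+6$ and $v\ge2$, we get $u\le2v+24\le14v$. Substituting into (3) proves the bound on the number of questions.

For the running time, give deleted candidates weight 0. Let $m$ be the least index such that $w_1+\dots+w_m$ is at least half the total weight. Let $W_<$ and $W_>$ be the total weights strictly to its left and right. Then $m\in S$ and $|W_>-W_<|\le w_m$, so Step 1 is solved by the pivot $m$ with
$$b_m=(1-\delta_t)\,\frac{W_>-W_<}{w_m}.$$
Steps 2 and 3 update one answer counter and multiply at most four intervals of weights by constants.

Store the weights in a segment tree, that is, a balanced binary tree in which each node holds its subtree sum and a pending multiplier. It is built in $O(n)$ operations. It supports interval sums, interval multiplications and the search for $m$ in $O(\log n)$ operations each. ∎

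### A wrong prior

The next statement corresponds to [3, Corollary 3.7].

**Corollary 5.** *Suppose the strategy of Theorem 1 is run with a prior $\eta$ of support $[n]$, while $x\sim\mu$. Let $D=\sum_x\mu(x)\log(\mu(x)/\eta(x))$. Then its cost is at most*
$$\Phi_k(\mu)+D+k\log\Big(1+\frac{D+1}k\Big)+6k+2 .$$

*Proof.* Put $z=\log(\mu(x)/\eta(x))$ and $z^+=\max(z,0)$. Then $\log(1/\eta(x))=\ell_x+z$ and $\mathbb Ez=D$. Since $z^+\le z+2^{-z}$ and $\mathbb E\,2^{-z}=1$, we have $\mathbb Ez^+\le D+1$. Now apply Theorem 1, the inequality
$$1+\frac{\ell_x+z}k\le\Big(1+\frac{\ell_x}k\Big)\Big(1+\frac{z^+}k\Big),$$
and Jensen's inequality. ∎

### Sorting

The next statement is [3, Theorem 3.8] without its additional $O(k\log k)$ term.

**Corollary 6.** *Suppose the order of $N$ items is drawn from a known distribution $\Pi$. The items can be sorted deterministically, despite $k\ge1$ lies, with $H(\Pi)+O(Nk)$ pairwise comparisons on average.*

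*Proof.* As in [3], use insertion sort. Locate each new item by Theorem 1, applied to the conditional distribution of its position given the order of the earlier items. If only one position is possible, no question is needed. A comparison question about the position is a comparison of the new item with an earlier one.

For a true order $\pi$, the conditional probabilities multiply to $\Pi(\pi)$. So their negative logarithms sum to $h=\log(1/\Pi(\pi))$, and each is at most $h$. There are at most $k$ lies in all, so the total number of comparisons is at most
$$h+k\log(1+h/k)+3k+(N-1)(3k+2).$$
Take expectations, using Jensen's inequality and $\mathbb Eh=H(\Pi)\le\log N!\le N^2$. ∎
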